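\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\pb}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mt}{\mathfrak{m}_t}
\newcommand{\Ab}{\mathcal{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\title{Efficient estimation in supremum norm and confidence bands\\ in Wicksell's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Isotonic Inverse Estimator (IIE) in Wicksell's problem as an estimator of a whole function. For the distribution function $F$ of the squared sphere radii, we show that the minimax rate in supremum norm is $\log n/\sqrt n$, and we find the exact local asymptotic minimax constant over H\"older classes of every order $\gamma\in(1/2,1]$. The IIE attains this constant for all $\gamma$ at once, and competitors that are told on which intervals $F$ is constant cannot do better. We also derive the limit distribution of the standardized maximal error of the IIE for the unnormalized survival function. It is a Gumbel law with a random shift, given by a critical Gaussian multiplicative chaos. These results lead to simultaneous confidence bands with asymptotically exact coverage.
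\end{abstract}

\section{Introduction}

A plane section through an opaque material that contains spherical particles shows a collection of circles. Wicksell's problem \cite{Wicksell} is to recover the size distribution of the spheres from these circles. If $F$ is the distribution function of the squared sphere radii, the squared circle radii $Z_1,\dots,Z_n$ are modelled as a sample from the density
\begin{equation}\label{eq:g}
g(z)=\frac1{2m_0}\int_z^\infty\frac{dF(s)}{\sqrt{s-z}},\qquad m_0=\int_0^\infty\sqrt s\,dF(s).
\end{equation}
In terms of the Abel operator $\Ab\psi(x)=\int_x^\infty (z-x)^{-1/2}\psi(z)\,dz$, the inverse relation is
\begin{equation}\label{eq:V}
F(x)=1-\frac{V(x)}{V(0)},\qquad V=\Ab g,\qquad V(0)=\frac{\pi}{2m_0}.
\end{equation}
The Isotonic Inverse Estimator (IIE) $\hat V_n$ of Groeneboom and Jongbloed \cite{GJ} is the decreasing regularization of the plug-in estimator of $V$, and $\hat F_n=1-\hat V_n/\hat V_n(0)$.

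The distribution theory and the efficiency theory of the IIE have so far concerned its value at one point. A size distribution, however, is reported and interpreted as a curve. This paper determines how large the maximal error of the estimated curve is, how it is distributed, and whether another estimator can make it smaller.

Section \ref{sec:construction} describes the estimator and the Gaussian field that governs its error. In Section \ref{sec:limit} we prove that, on an interval $I$ where $F$ has a positive continuous density,
\[
\sup_{x\in I}\frac{\sqrt n\,|\hat V_n(x)-V(x)|}{\sqrt{g(x)}}-\frac{\log n}{\sqrt2}+\frac{3}{2\sqrt2}\log\log n
\]
converges in distribution to a randomly shifted Gumbel variable. In Section \ref{sec:minimax} we prove that the local asymptotic minimax error for $F$ in supremum norm, over a H\"older class of order $\gamma\in(1/2,1]$, is
\[
\frac{2m_0}{\pi}\sqrt{\frac{\|g\|_\infty}{2\gamma}}\;\frac{\log n}{\sqrt n}.
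\]
The IIE attains it without any tuning parameter. Section \ref{sec:bands} gives confidence bands for $V$ and $F$.

\subsubsection*{Motivation and relation to earlier work.}

At a fixed $x>0$, the variable $\sqrt{n/\log n}\,(\hat V_n(x)-V(x))$ is asymptotically normal \cite{GJ}. Golubev and Levit \cite{GL} found the pointwise efficiency bound over H\"older classes. Gili, Jongbloed and van der Vaart \cite{GJV1} showed that the asymptotic variance of $\hat V_n(x)$ adapts to the local exponent $\gamma$ and has the efficient value $g(x)/(2\gamma)$. In \cite{GJV2}, our starting point, the same authors compare the IIE with estimators that know an interval of constancy of $F$. They conclude that the IIE loses efficiency at a point of that interval, and ask in what sense it is efficient when the interval is unknown. We show that under supremum loss it is efficient whether or not its competitors know the interval.

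Pointwise bootstrap and Bayesian intervals are given in \cite{SW,GJV3}. The closest uniform result that we know is due to Wang and Woodroofe \cite{WW}. They bound the distance between the primitives of the plug-in estimator and of the IIE by $O_p(\log n/n)$, on intervals where $F$ has a positive continuous density. With a maximal inequality this would give the order $\log n/\sqrt n$ there. It gives no sharp constant, limit law or lower bound.

Kernel estimators \cite{BR} and Grenander-type estimators \cite{DKL} have ordinary Gumbel limits, because their errors decorrelate beyond a few bandwidths. In Wicksell's problem the covariance of the errors decreases only logarithmically with the distance, so that all scales between $n^{-1/2}$ and $1$ matter equally. For log-correlated Gaussian fields, convergence of the maximum was proved in \cite{BDZ,Madaule,DRZ}, after work on branching processes \cite{Bramson,Aidekon}. See also \cite{BH} for the shape of such fields near their extremes, and \cite{SBM} for the joint law of the two extremes of branching Brownian motion. We use the barrier and moment method of this literature. Its limit theorems do not cover the IIE, which is a nonlinear, max--min functional of the field.

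The classical route to exact constants in supremum norm \cite{Korostelev} uses bumps with disjoint supports, and these are not least favorable here. We use overlapping logarithmic spikes instead. Their likelihood ratios are controlled by a truncation borrowed from the theory of multiplicative chaos \cite{Berestycki}.

\section{The estimator and its Gaussian approximation}\label{sec:construction}

Fix $M<\infty$. For $\gamma\in(1/2,1]$, let $\mathscr F_\gamma(L)$ be the class of distribution functions with $F(0)=0$, $F(M)=1$ and $|F(x)-F(y)|\le L|x-y|^\gamma$. On this class $m_0$ is bounded away from zero, and
\[
g(z)=\frac1{4m_0}\int_0^\infty\big(F(z+s)-F(z)\big)s^{-3/2}\,ds .
\]
Hence the densities $g$ are continuous and uniformly bounded, and $F\mapsto(m_0,g)$ is continuous for the uniform norms. For $\gamma=1$ we also have $|g(z)-g(z')|\le C|z-z'|^{1/2}$. Throughout, $C$ denotes a constant that may change from line to line, and $\psi[u,v]$ is the average of $\psi$ over the \emph{window} $[u,v]$.

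Let $\mathbb G_n$ be the empirical distribution function, $V_n(x)=\int_x^\infty(z-x)^{-1/2}d\mathbb G_n(z)$ and $U_n(x)=\int_0^xV_n$. Then
\[
V_n[u,v]=\int\phi_{u,v}\,d\mathbb G_n,\qquad \phi_{u,v}(z)=2\,\frac{\sqrt{(z-u)_+}-\sqrt{(z-v)_+}}{v-u}.
\]
The IIE $\hat V_n$ is the right derivative of the least concave majorant of $U_n$ on $[0,\infty)$. Since $U_n$ is convex between observations, $\hat V_n$ is a step function. Let $[x^-,x^+)$ be the step that contains $x$. The majorant touches $U_n$ at the ends of each step, so
\begin{equation}\label{eq:steps}
V_n[x^-,v]\le\hat V_n(x)\le V_n[u,x^+]\qquad(v>x^-,\ 0\le u<x^+).
\end{equation}
On the last step $x^+=\infty$, and the right side is read as zero.

To describe the limit we use a reference field. Fix once and for all a smooth, even, nonnegative, positive definite function $k$ with $k(0)=1$ and support in $[-1,1]$. Let $X_s(x)$, for $s\ge0$ and $x\in\mathbb R$, be the centered Gaussian field with
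\begin{equation}\label{eq:X}
\ex X_s(x)X_{s'}(y)=\int_0^{s\wedge s'}k\big(e^u(x-y)\big)\,du,
\end{equation}
and let $\mathcal F_s$ be its filtration. Each $s\mapsto X_s(x)$ is a standard Brownian motion. The increments after time $s$ are independent on sets at distance at least $e^{-s}$. The limit $X=X_\infty$ is a random distribution with covariance $\log_+(1/|x-y|)+O(1)$. By \cite[Theorem 4]{DRSV} there are random measures $\mathcal D^\pm$, atomless and with full support, such that for each bounded interval $J$, almost surely,
\begin{equation}\label{eq:D}
\mathcal D^\pm(J)=\lim_{r\to\infty}\int_J\big(\sqrt2\,r\mp X_r(x)\big)e^{\pm\sqrt2X_r(x)-r}\,dx .
\end{equation}
These are the critical multiplicative chaos measures of $\pm X$.

We now couple $X$ to Wicksell's problem, in the spirit of \cite{JSW}. For a white noise $W$, put $Y(x)=\int_x^\infty(z-x)^{-1/2}e^{-(z-x)}dW(z)$. The spectral densities of $X$ and $Y$ are
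\[
S_X(\xi)=\frac1{|\xi|}\int_0^{|\xi|}\hat k(\omega)\,d\omega,\qquad S_Y(\xi)=\frac{\pi}{\sqrt{1+\xi^2}}.
\]
Both are positive, and both equal $\pi/|\xi|+O(|\xi|^{-3})$ at infinity. We choose $W$, as a function of $X$, so that $Y$ is the image of $X$ under the Fourier multiplier $\sqrt{S_Y/S_X}$. Then $Y-X$ has spectral density $O(|\xi|^{-5})$ and is a continuous process. Define
\begin{align*}
\mathbb Z[u,v]&=\int\phi_{u,v}\sqrt g\,dW-V[u,v]\int\sqrt g\,dW,\\
H(y)&=(Y-X)(y)+\int_y^\infty\frac{\sqrt{g(z)/g(y)}-e^{-(z-y)}}{\sqrt{z-y}}\,dW(z)-\frac{V(y)}{\sqrt{g(y)}}\int\sqrt g\,dW .
\end{align*}

\begin{assumption}\label{as}
$F\in\mathscr F_1(L)$ for some $L$, and $I\subset(0,M)$ is a compact interval of positive length. The density $f$ of $F$ is continuous and positive on an open set containing $I$.
\end{assumption}

Under this assumption we write $w=-V'=\pi f/(2m_0)$, and we fix a compact interval $I'$ in the open set that contains $I$ in its interior. We say that distributions $F_n$ \emph{approach} $F$ if they lie in a fixed class $\mathscr F_1(L)$, converge uniformly to $F$, and have densities that converge to $f$ uniformly on $I'$.

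\begin{proposition}[Gaussian approximation]\label{prop:approx}
\leavevmode
\begin{enumerate}[label=\alph*.]
\item The sample can be constructed jointly with $X$ so that, for all $0\le u<v$,
\[
\big|\sqrt n\,(V_n[u,v]-V[u,v])-\mathbb Z[u,v]\big|\le\frac{\xi_n\log n}{\sqrt{n(v-u)}},
\]
where $\xi_n=O_p(1)$ uniformly in $F$.
\item Under Assumption \ref{as}, $H$ is continuous on $I'$. For each $\delta>0$,
\[
\mathbb Z[u,v]/\sqrt{g(y)}=X[u,v]+H(y)+o_p(1),
\]
uniformly over $y\in I'$ and windows with an endpoint at $y$ and length between $\delta n^{-1/2}$ and $n^{-1/2}\log^2n$. This remains true, with the same right side, if the left side is computed from distributions $F_n$ that approach $F$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:A}. The proposition says that the standardized error of the plug-in estimator behaves like $X+H$. The chaos measures of this field are
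\[
\mu^\pm(dx)=e^{\pm\sqrt2H(x)}\,\mathcal D^\pm(dx).
\]

\section{Asymptotic distribution of the maximal error}\label{sec:limit}

Let $\|\cdot\|_\infty$ be the supremum norm on $[0,\infty)$, and define
\[
\kappa_\gamma(F)=\frac{2m_0}\pi\sqrt{\frac{\|g\|_\infty}{2\gamma}},\qquad
a_n=\frac{\log n}{\sqrt2}-\frac{3\log\log n}{2\sqrt2},\qquad
S_n^\pm=\sup_{x\in I}\frac{\pm\sqrt n\,(\hat V_n(x)-V(x))}{\sqrt{g(x)}}.
\]

\begin{theorem}[Uniform asymptotics]\label{thm:limit}
\leavevmode
\begin{enumerate}[label=\alph*.]
\item Let $\gamma\in(1/2,1]$. Uniformly over $F\in\mathscr F_\gamma(L)$,
\begin{equation}\label{eq:upper}
\frac{\sqrt n}{\log n}\|\hat V_n-V\|_\infty\le\sqrt{\frac{\|g\|_\infty}{2\gamma}}+o_p(1),\qquad
\frac{\sqrt n}{\log n}\|\hat F_n-F\|_\infty\le\kappa_\gamma(F)+o_p(1).
\end{equation}
\item There is a constant $C_*\in(0,\infty)$, the same for all $F$ and $I$, such that under Assumption \ref{as}, for all real $z_+$ and $z_-$,
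\begin{equation}\label{eq:limit}
\pb\big(S_n^+-a_n\le z_+,\ S_n^--a_n\le z_-\big)\to\ex\exp\Big(-\Theta^+e^{-\sqrt2z_+}-\Theta^-e^{-\sqrt2z_-}\Big),
\end{equation}
where
\[
\Theta^\pm=C_*\int_I\frac{w(x)^2}{g(x)}\,\mu^\pm(dx)\in(0,\infty)\quad\text{almost surely.}
\]
The same limit holds when the $n$th sample comes from $F_n$, the statistics $S_n^\pm$ are defined with the corresponding $V$ and $g$, and the $F_n$ approach $F$.
\item If $F\in\mathscr F_1(L)$ has a density with finitely many discontinuities, then both relations in \eqref{eq:upper} hold with equality for $\gamma=1$.
\end{enumerate}
\end{theorem}

In particular,
\[
\max(S_n^+,S_n^-)-a_n\rightsquigarrow\frac{\mathcal G+\log(\Theta^++\Theta^-)}{\sqrt2},
\]
where $\mathcal G$ is a standard Gumbel variable independent of $(\Theta^+,\Theta^-)$. The maximum of $\sqrt n$ independent normal variables with the pointwise variance $\frac12\log n$ would have the centering $a_n$ with $3$ replaced by $1$, and no random shift. Treating the errors as weakly dependent therefore gives a critical value whose error tends to infinity.

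By \eqref{eq:steps}, the largest overshoot of the IIE is a maximum over locations of a minimum over window lengths. Its Gaussian counterpart is the following. For $c>0$, $0<\delta\le1$ and any cutoff $\bar h_t\to\infty$, let
\[
\Phi^+_{t,c}(y)=\inf_{\delta\le h\le\bar h_t}\big\{X[y-he^{-t},y]+ch\big\},\qquad
\Phi^-_{t,c}(y)=\inf_{\delta\le h\le\bar h_t}\big\{-X[y,y+he^{-t}]+ch\big\},
\]
and put $\mt=\sqrt2\,t-\frac3{2\sqrt2}\log t$.

\begin{proposition}[Extremes of the max--min functional]\label{prop:ext}
There are constants $\Gamma(c,\delta)\in(0,\infty)$, not depending on the cutoff, with the following property. Let $J_1,\dots,J_m$ be nondegenerate compact intervals with disjoint interiors, $c_j>0$, $z_j^\pm\in\mathbb R$ and $\mathcal E\in\mathcal F_\infty$. As $t\to\infty$,
\[
\pb\Big(\mathcal E\cap\bigcap_{j,\pm}\Big\{\sup_{J_j}\Phi^\pm_{t,c_j}\le\mt+z^\pm_j\Big\}\Big)\to
\ex\,\ind_{\mathcal E}\exp\Big(-\sum_{j,\pm}\Gamma(c_j,\delta)e^{-\sqrt2z_j^\pm}\mathcal D^\pm(J_j)\Big).
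\]
Moreover, $\Gamma$ is nondecreasing in $\delta$, and $\Gamma(c,\delta)=c^2\,\Gamma(1,c\delta)$ whenever $c\delta\le1$.
\end{proposition}

Proposition \ref{prop:ext} is proved in Appendix \ref{app:B}. Theorem \ref{thm:limit} is proved in Appendix \ref{app:A}.

\section{Local asymptotic minimax risk in supremum norm}\label{sec:minimax}

We now show that no estimator improves on \eqref{eq:upper}. Let $F\in\mathscr F_\gamma(L')$ for some $L'<L$. Let $\mathscr K$ be a finite, possibly empty, family of closed intervals on each of which $F$ is constant. Define
\[
\mathscr N_\delta=\big\{F'\in\mathscr F_\gamma(L):\ \|F'-F\|_\infty\le\delta,\ F'\text{ is constant on each interval in }\mathscr K\big\}.
\]
The estimators $T_n$ below may use $\gamma$, $L$, $F$ and $\mathscr K$. They thus include estimators that are informed in the sense of \cite{GJV2}.

\begin{theorem}[Minimax constant and efficiency]\label{thm:LAM}
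Let $\gamma\in(1/2,1]$. For every $\delta>0$, every $\kappa<\kappa_\gamma(F)$ and every estimator sequence $T_n$,
\begin{equation}\label{eq:lower}
\sup_{F'\in\mathscr N_\delta}\pb_{F'}\Big(\frac{\sqrt n}{\log n}\|T_n-F'\|_\infty\ge\kappa\Big)\to1 .
\end{equation}
Consequently, for every bounded, continuous, nondecreasing loss function $\ell$,
\begin{align*}
&\lim_{\delta\downarrow0}\liminf_{n\to\infty}\inf_{T_n}\sup_{F'\in\mathscr N_\delta}\ex_{F'}\,\ell\Big(\frac{\sqrt n}{\log n}\|T_n-F'\|_\infty\Big)\\
&\qquad=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{F'\in\mathscr N_\delta}\ex_{F'}\,\ell\Big(\frac{\sqrt n}{\log n}\|\hat F_n-F'\|_\infty\Big)=\ell\big(\kappa_\gamma(F)\big).
\end{align*}
\end{theorem}

The proof is in Appendix \ref{app:A}. The least favorable perturbation of $V$ is a sum of spikes of shape $\pm n^{-1/2}\log(1/|y-x|)$, cut off near the scale $n^{-1/(2\gamma)}$. Monotonicity allows only about $\sqrt n$ spikes, and we place their centers $x$ on a Cantor set of dimension $\gamma$. Up to the height in the theorem, the removal of a spike at an unknown center cannot be detected from the sample.

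\section{Confidence bands}\label{sec:bands}

The limit in \eqref{eq:limit} depends on $F$, but its stability along approaching sequences allows a smoothed bootstrap. Let $k_0$ be a smooth probability density supported in $[-1,1]$, and let $b_n=n^{-1/5}$. Let $\tilde F_n$ be the distribution on $[0,\infty)$ with density proportional to
\[
\tilde w_n(x)=-\int_{(0,\infty)}\frac1{b_n}k_0\Big(\frac{x-y}{b_n}\Big)\,d\hat V_n(y),
\]
and let $\tilde g_n$ and $\tilde V_n$ correspond to $\tilde F_n$ through \eqref{eq:g} and \eqref{eq:V}. Let $\hat V_n^*$ be the IIE of a sample of size $n$ from $\tilde g_n$. Denote by $q_n$ the conditional $(1-\alpha)$-quantile of $\sup_I\sqrt n\,|\hat V_n^*-\tilde V_n|/\sqrt{\tilde g_n}$.

A band for $F$ must also account for the error in $V(0)$. We estimate this value by $\check V_n=V_n[0,n^{-1/2}]$ and put $\check F_n=1-\hat V_n/\check V_n$. Let $z_{\alpha/2}$ be the upper $\alpha/2$-quantile of the standard normal law.

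\begin{theorem}[Exact coverage]\label{thm:bands}
Let Assumption \ref{as} hold and $0<\alpha<1$. Each of the following events has probability tending to $1-\alpha$:
\begin{align}
|V(x)-\hat V_n(x)|&\le q_n\sqrt{\tilde g_n(x)/n}&&\text{for all }x\in I,\label{eq:bandV}\\
|F(x)-\check F_n(x)|&\le\frac{a_n\sqrt{\tilde g_n(x)}+z_{\alpha/2}\,(1-\check F_n(x))\sqrt{\frac12\tilde g_n(0)\log n}}{\sqrt n\,\check V_n}&&\text{for all }x\in I.\label{eq:bandF}
\end{align}
Moreover, $q_n=a_n+O_p(1)$.
\end{theorem}

The proof is in Appendix \ref{app:A}. The second band needs no resampling, because the normal error of $\check V_n$ dominates the bounded fluctuation of the maximum around $a_n$.

\section{Conclusion}

The IIE is efficient as an estimator of the whole distribution function. It adapts to the H\"older exponent, and knowledge of intervals of constancy brings no first-order gain under supremum loss. Its maximal error follows the extreme value theory of log-correlated fields, and a smoothed bootstrap reproduces the limit law.

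We have assumed bounded radii throughout, and the limit law concerns intervals where the density is positive. We do not know $C_*$ in closed form, although the bands do not require it. We have not studied the speed of convergence in \eqref{eq:limit}, or the coverage of the bands in finite samples.

\appendix
\section{Proofs}\label{app:A}

\subsection*{Proofs of Section \ref{sec:construction}}

The function $\phi_{u,v}$ increases to $2(v-u)^{-1/2}$ on $[u,v]$ and then decreases to zero, with $\phi_{u,v}(z)\le(z-v)^{-1/2}$ for $z>v$. If $d=(|u-u'|+|v-v'|)/(v-u)\le1/2$, then
\begin{equation}\label{eq:incr}
\|\phi_{u,v}-\phi_{u',v'}\|_2^2\le Cd .
\end{equation}
Indeed, by scaling we may take $v-u=1$. The difference is then $O(\sqrt d)$ on $[u-1,v+2]$ and $O(d(z-v)^{-3/2})$ to the right of this interval.

The left side of \eqref{eq:incr} bounds the variance of the corresponding increment of $X[u,v]$, because $S_X(\xi)\le\pi/|\xi|$. Multiplied by $\|g\|_\infty$, it bounds that of $\mathbb Z[u,v]$. By Dudley's entropy bound, both processes are continuous. Their oscillation has bounded expectation over any family of windows whose lengths are comparable to $h$ and whose mutual distances are $O(h)$.

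\begin{proof}[\textbf{Proof of Proposition \ref{prop:approx}}]
a. Let $G$ be the distribution function of $g$. The process $z\mapsto\int_0^z\sqrt g\,dW-G(z)\int\sqrt g\,dW$ is a $G$-Brownian bridge. By \cite{KMT}, the sample can be constructed so that $\sqrt n(\mathbb G_n-G)$ is within $O_p(\log n/\sqrt n)$ of this bridge in supremum norm, uniformly in $G$. Integrate by parts, and use that $\phi_{u,v}$ has total variation $4(v-u)^{-1/2}$.

b. For $z>x$ put
\[
\psi(x,y,z)=(z-x)^{-1/2}\Big\{\sqrt{g(z)/g(y)}-e^{-(z-x)}\Big\},
\]
and put $\psi=0$ for $z\le x$. For $y\in I'$, the expression in braces is bounded in absolute value by $C|z-y|^{1/2}+|z-x|^{1/2}$.

Let $y$ be an endpoint of a window $[u,v]$ of length $h$, and let $\bar\psi$ be the average of $\psi(x,y,\cdot)$ over $x\in[u,v]$. For $z\le y+2h$, both $\bar\psi(z)$ and $\psi(y,y,z)$ are bounded. For $z>y+2h$ we have $|\partial_x\psi|\le C/(z-y)$. Therefore
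\begin{equation}\label{eq:psi}
\|\bar\psi-\psi(y,y,\cdot)\|_2^2\le Ch .
\end{equation}
Changing the second argument of $\psi$ by $h$ changes $\psi$ by at most $Ch^{1/2}(z-x)^{-1/2}\ind\{z\le M\}$. The same splitting thus gives
\begin{equation}\label{eq:Hinc}
\|\psi(y,y,\cdot)-\psi(y',y',\cdot)\|_2^2\le Ch\log(1/h),\qquad h=|y-y'|\le1/2 .
\end{equation}
Hence $H$ has a continuous version. Now
\[
\frac{\mathbb Z[u,v]}{\sqrt{g(y)}}-X[u,v]=(Y-X)[u,v]+\int\bar\psi\,dW-\frac{V[u,v]}{\sqrt{g(y)}}\int\sqrt g\,dW .
\]
The first and third terms converge uniformly to the corresponding terms of $H(y)$, by continuity. By \eqref{eq:psi}, the process $\int(\bar\psi-\psi(y,y,\cdot))\,dW$ has variance at most $Cn^{-1/2}\log^2n$. Its canonical metric is H\"older in $(u,v)$ with a constant polynomial in $n$. Dudley's bound shows that its supremum is $O_p(n^{-1/4}\log^{3/2}n)$.

All constants are uniform along a sequence that approaches $F$. The corresponding processes $H_n$ converge to $H$ in $\mathbb L_2$ at each point, by dominated convergence. By \eqref{eq:Hinc} they converge uniformly in probability.
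\end{proof}

\subsection*{Proofs of Section \ref{sec:limit}}

\begin{lemma}\label{lem:windows}
Let $F\in\mathscr F_\gamma(L)$, $h\le1/3$ and $\lambda>0$, and fix $N$ points in $[0,M+1]$. With probability at least $1-e^{-\lambda}$, every window in $[0,\infty)$ of length at least $h$ with an endpoint among these points satisfies
\[
|\mathbb Z[u,v]|\le\Big\{2\|g\|_\infty\big(\log(1/h)+C\big)\big(\log\big(CN\log(1/h)\big)+\lambda\big)\Big\}^{1/2}+C .
\]
\end{lemma}

\begin{proof}
The product $(v-u)\mathbb Z[u,v]$ is constant in $v\ge M$, so we may assume $v\le M+2$. Group the windows by their fixed endpoint and the dyadic order of their length. There are at most $CN\log(1/h)$ groups. Within each group the expected oscillation is bounded, and the variance is at most $\int\phi_{u,v}^2\,g\le\|g\|_\infty(\log(1/h)+C)$. Apply Borell's inequality and a union bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}a}]
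We first treat $\hat V_n(0)=\sup_{v>0}V_n[0,v]$. Let $v_0=\log n/n$. Proposition \ref{prop:approx}a and Lemma \ref{lem:windows}, with $N=1$, give
\[
\sqrt n\sup_{v\ge v_0}|V_n[0,v]-V[0,v]|=O_p\big(\sqrt{\log n\log\log n}\big).
\]
For $v<v_0$ we have $\phi_{0,v}(z)\le\phi_{0,v_0}(z)+2z^{-1/2}\ind\{z<v_0\}$, and the last term has expectation $O(\sqrt{v_0})$. Also $V[0,v]\le V(0)$ for all $v$, and $V[0,v_0]\ge V(0)-Cv_0^\gamma$. Hence
\begin{equation}\label{eq:zero}
\sqrt n\,(\hat V_n(0)-V(0))=o_p(\log n).
\end{equation}

Choose points $0=x_0<\dots<x_N=M$, with $N\le C\sqrt n$, such that $V$ drops by at most $n^{-1/2}$ between neighbors. By monotonicity,
\[
\|\hat V_n-V\|_\infty\le\max_j|\hat V_n(x_j)-V(x_j)|+n^{-1/2}.
\]
Let $h=n^{-1/(2\gamma)}$. Apply \eqref{eq:steps} at $x_j$ with $v=x_j+h$ and $u=x_j-h$. The two windows have length at least $h$, and
\[
V[x_j^-,x_j+h]\ge V(x_j)-Cn^{-1/2},\qquad V[x_j-h,x_j^+]\le V(x_j)+Cn^{-1/2}.
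\]
If $x_j<h$, use instead $\hat V_n(x_j)\le\hat V_n(0)$ and \eqref{eq:zero} for the upper bound. The error in Proposition \ref{prop:approx}a tends to zero, because $\gamma>1/2$. Lemma \ref{lem:windows}, applied to the points $x_j\pm h$, bounds the Gaussian terms by
\[
\Big\{2\|g\|_\infty\cdot\frac{\log n}{2\gamma}\cdot\frac{\log n}2\Big\}^{1/2}+o_p(\log n).
\]
This proves the first relation in \eqref{eq:upper}. The second follows from \eqref{eq:zero} and the identity
\begin{equation}\label{eq:FV}
\hat V_n(0)\,(\hat F_n-F)=(1-F)\,(\hat V_n(0)-V(0))-(\hat V_n-V).\qedhere
\end{equation}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}b}]
Let $t=\frac12\log n$, $\epsilon=e^{-t}=n^{-1/2}$ and $\bar h_t=t^2$. Fix a small $\delta>0$, and let $I^{\delta}$ and $I^{-\delta}$ be $I$ enlarged and shrunk by $\delta$ at both ends. Constants $C$ in this proof do not depend on $\delta$.

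By part a, $\|\hat V_n-V\|_\infty=O_p(t\epsilon)$. Since $w$ is bounded below on $I'$, the longest step of $\hat V_n$ that meets $I$ has length $O_p(t\epsilon)$. We may therefore assume that it is shorter than $t^2\epsilon/2$. Define
\[
\Pi^+(y)=\sqrt n\inf_{\delta\le h\le t^2}\big\{V_n[y-h\epsilon,y]-V(y)\big\},\qquad
\Pi^-(y)=\sqrt n\inf_{\delta\le h\le t^2}\big\{V(y)-V_n[y,y+h\epsilon]\big\}.
\]
For $x\in I$, \eqref{eq:steps} gives
\begin{align*}
\Pi^+(x+\delta\epsilon)-C\delta&\le\sqrt n\,(\hat V_n(x)-V(x))\le\Pi^+(x^+),\\
\Pi^-(x-\delta\epsilon)-C\delta&\le\sqrt n\,(V(x)-\hat V_n(x))\le\Pi^-(x^-).
\end{align*}
The upper bounds use that $V$ decreases. The lower bounds use the windows $[x^-,x+\delta\epsilon]$ and $[x-\delta\epsilon,x^+]$. The middle terms are $O_p(t)$, and $g$ changes by $o(1/t)$ over a distance $t^2\epsilon$. Hence
\begin{equation}\label{eq:sandwich}
\sup_{I^{-\delta}}\frac{\Pi^\pm}{\sqrt g}-C\delta-o_p(1)\le S_n^\pm\le\sup_{I^{\delta}}\frac{\Pi^\pm}{\sqrt g}+o_p(1).
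\end{equation}

Put $c(y)=w(y)/(2\sqrt{g(y)})$. By continuity of $w$, uniformly in $y$ and $h\le t^2$,
\[
\sqrt n\,\big(V[y-h\epsilon,y]-V(y)\big)/\sqrt{g(y)}=(c(y)+o(1))\,h,
\]
and likewise for windows to the right of $y$. Let $J\subset I^\delta$ be an interval on which $c'<c(y)<c''$, for positive constants $c'$ and $c''$. By Proposition \ref{prop:approx}, uniformly on $J$,
\[
\Phi^\pm_{t,c'}(y)\pm H(y)-o_p(1)\le\frac{\Pi^\pm(y)}{\sqrt{g(y)}}\le\Phi^\pm_{t,c''}(y)\pm H(y)+o_p(1).
\]
Partition $I^{\delta}$ and $I^{-\delta}$ into such intervals, and bound $H$ on each by its minimum and maximum. These bounds are $\mathcal F_\infty$-measurable. Proposition \ref{prop:ext} gives convergence jointly with any $\mathcal F_\infty$-measurable vector, with a continuous conditional limit law, so it applies with these random levels. Now refine the partitions, using the continuity of $H$ and $c$ and the last assertion of Proposition \ref{prop:ext}. With
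\[
P_n=\pb(S_n^+\le\mt+z_+,\ S_n^-\le\mt+z_-),\qquad \Xi(J)=\sum_\pm e^{-\sqrt2z_\pm}\int_Jc^2\,d\mu^\pm,
\]
we obtain from \eqref{eq:sandwich}
\[
\ex\exp\big(-\Gamma(1,C\delta)\,\Xi(I^\delta)\big)\le\liminf_n P_n\le\limsup_n P_n\le\ex\exp\big(-\Gamma(1,\delta/C)\,e^{-C\delta}\,\Xi(I^{-\delta})\big).
\]
Let $\Gamma_0=\lim_{\delta\downarrow0}\Gamma(1,\delta)<\infty$. The measures $\mu^\pm$ have no atoms, so both bounds tend to $\ex\exp(-\Gamma_0\Xi(I))$ as $\delta\downarrow0$. The upper bound is less than one for fixed $\delta$, which forces $\Gamma_0>0$. Since $\mt=a_n+\frac{3}{2\sqrt2}\log2$, this is \eqref{eq:limit} with $C_*=\Gamma_0/\sqrt2$.

Every estimate used above also holds along a sequence that approaches $F$, with the same limiting $c$ and $H$. This proves the last claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}c}]
Let $x^*$ maximize $g$. If $F$ were constant on an interval $[x^*,x^*+\eta]$, then $g$ would be strictly increasing there, by \eqref{eq:g}. Thus
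\begin{equation}\label{eq:xstar}
F\text{ is not constant on any interval }[x^*,x^*+\eta],\quad\eta>0.
\end{equation}
There are therefore intervals $I$ satisfying Assumption \ref{as} arbitrarily close to $x^*$. Part b gives the matching lower bound for $\|\hat V_n-V\|_\infty$. Relations \eqref{eq:zero} and \eqref{eq:FV} transfer it to $\hat F_n$.
\end{proof}

\subsection*{Proofs of Section \ref{sec:minimax}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:LAM}}]
The second assertion follows from \eqref{eq:lower}, Theorem \ref{thm:limit}a and the continuity of $\kappa_\gamma$. We prove \eqref{eq:lower}.

Fix $\eta\in(0,1)$ and let $\underline g=(1-\eta)\|g\|_\infty$. The argument for \eqref{eq:xstar} applies to every $\gamma$. Just to the right of $x^*$ we can therefore choose a compact interval $J'\subset(0,M)$ that meets no interval of $\mathscr K$ and on which $g>\underline g$. Let $J$ be its middle third. Let $N$ be the largest power of two not exceeding $n^{(1-\eta)/2}$, and put $h=N^{-1/\gamma}$ and $T=\log(1/h)$.

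Carry out the Cantor construction in $J$ with two pieces of ratio $2^{-1/\gamma}$. Let $\mathcal X$ consist of the left endpoints of the $N$ intervals of generation $\log_2N$. For $\gamma=1$ this is a regular grid. The points of $\mathcal X$ are at least $h/C$ apart, and
\begin{equation}\label{eq:frostman}
\text{an interval of length }s\ge h\text{ contains at most }CNs^\gamma\text{ of them.}
\end{equation}

\emph{Step 1: the spike.} Let $P$ be a large integer. Choose a smooth function $\chi$ supported in $[1,2]$ with $\int y^{-1/2}\chi(y)\,dy=1$ and $\int y^j\chi(y)\,dy=0$ for $j=0,\dots,P$. For $\eta T\le u\le T$ define
\[
\zeta_u(s)=\int_{\eta T}^ue^{v/2}\chi(e^vs)\,dv,\qquad\zeta=\zeta_T .
\]
For $s>0$ this equals $s^{-1/2}\int_{se^{\eta T}}^{se^u}y^{-1/2}\chi(y)\,dy$. Hence $\zeta_u$ has integral zero, is supported in $[e^{-u},2e^{-\eta T}]$, is bounded by $Cs^{-1/2}$, and equals $s^{-1/2}$ on $[2e^{-u},e^{-\eta T}]$. The difference $\zeta-\zeta_u$ is supported in $[h,2e^{-u}]$. It follows that
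\begin{equation}\label{eq:zeta}
\int\zeta_u^2\le u-\eta T+C,\qquad\int|\zeta-\zeta_u|\,|\zeta_u|\le C,\qquad\int|\zeta-\zeta_u|\,|\zeta(\cdot-a)|\le C\quad\text{if }|a|\asymp e^{-u}.
\end{equation}

Furthermore, $\Ab\zeta(y)=\int_{\eta T}^T(\Ab\chi)(e^vy)\,dv$. The function $\Ab\chi$ vanishes on $[2,\infty)$. By the moment conditions, it and its derivative are $O((1+|y|)^{-P})$. Thus
\begin{equation}\label{eq:Azeta}
\Ab\zeta(0)=(1-\eta)T,\qquad|(\Ab\zeta)'(y)|\le\frac C{|y|\vee h},\qquad|\Ab\zeta(y)|\le C\quad\text{if }|y|\ge e^{-\eta T}.
\end{equation}
We take $P$ so large that $\Ab\zeta$ and its derivative are $O(n^{-2})$ outside any fixed neighborhood of zero.

\emph{Step 2: the hypotheses.} We first add a little mass to $F$, to leave room for the spikes. Let $F^\sharp$ be the distribution on $J'$ with density
\[
f^\sharp(y)=c_n\sum_{x\in\mathcal X}\frac1{|y-x|\vee h},\qquad c_n\asymp\frac1{NT}.
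\]
For $|y|\le M$ we have $(|y|\vee h)^{-1}\le2\int_h^{2M}\ind\{|y|\le s\}s^{-2}\,ds$. So $f^\sharp$ is dominated by a constant times a mixture of convolutions of the uniform law on $\mathcal X$ with uniform laws on $[-s,s]$, $s\ge h$. By \eqref{eq:frostman}, each such convolution gives mass at most $Cl^\gamma$ to any interval of length $l$. For $l<h$ this uses that its density is at most $Cs^{\gamma-1}$. Thus $F^\sharp$ has a bounded H\"older constant.

Let $F_*=(1-n^{-\eta/4})F+n^{-\eta/4}F^\sharp$, with associated functions $g_*$ and $V_*$. For $\sigma\in\{-1,0,1\}^{\mathcal X}$ put
\[
g_\sigma=g_*+\frac\beta{\sqrt n}\sum_{x\in\mathcal X}\sigma_x\,\zeta(\cdot-x),\qquad V_\sigma=\Ab g_\sigma,\qquad\beta=\sqrt{2\gamma\underline g}.
\]
By \eqref{eq:frostman} and $\gamma>1/2$, we have $\sum_x|\zeta(\cdot-x)|\le CN$. Hence $\|g_\sigma-g\|_\infty\to0$ uniformly in $\sigma$. For large $n$, each $g_\sigma$ is a probability density, and $g_\sigma\ge\underline g$ on $J'$.

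By \eqref{eq:Azeta}, on $J'$,
\[
|(V_\sigma-V_*)'|\le Cn^{-1/2}NTf^\sharp=o(n^{-\eta/4})f^\sharp .
\]
Outside $J'$, the difference $V_\sigma-V_*$ and its derivative are $O(n^{-2})$. The measure equal to $-dV_\sigma$ on $J'$ and to $-dV_*$ elsewhere is therefore positive. Let $F_\sigma$ be its normalized distribution function. It has H\"older constant at most $L'+o(1)$, converges uniformly to $F$, and is constant on the intervals of $\mathscr K$. So $F_\sigma\in\mathscr N_\delta$ for all $\sigma$ when $n$ is large.

The density associated with $F_\sigma$ by \eqref{eq:g} is $g_\sigma+O(n^{-2})$, and $F_\sigma=1-V_\sigma/V_*(0)+O(n^{-2})$. We may thus replace the law of the sample by the $n$-fold product $\pb_\sigma$ of $g_\sigma$, and estimate $V_\sigma$ by $\tilde T_n=V_*(0)(1-T_n)$.

\emph{Step 3: removing one spike cannot be detected.} Let $\sigma^x$ be $\sigma$ with coordinate $x$ set to zero. We claim that, in total variation,
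\begin{equation}\label{eq:TV}
\sup_\sigma\Big\|\frac1N\sum_{x\in\mathcal X}\pb_{\sigma^x}-\pb_\sigma\Big\|\to0 .
\end{equation}
Write $p=g_\sigma$, take expectations under $\pb_\sigma$, and put
\[
r_{x,u}=-\frac{\sigma_x\beta}{\sqrt n}\,\frac{\zeta_u(\cdot-x)}p,\qquad\Lambda_{x,u}=\prod_{i=1}^n\big(1+r_{x,u}(Z_i)\big).
\]
We omit the index $u$ when $u=T$, so that $\Lambda_x=d\pb_{\sigma^x}/d\pb_\sigma$. We have $\int r_{x,u}\,p=0$ and $\|r_{x,u}\|_\infty\le C(nh)^{-1/2}\to0$. By \eqref{eq:zeta},
\[
i_{x,u}:=n\int r_{x,u}^2\,p\le2\gamma(u-\eta T)+C,\qquad n\int r_xr_{x,u}\,p=i_{x,u}+O(1).
\]
Let $\mathcal U$ consist of $T$ and the points of $\eta T+\mathbb Z$ in $[\eta T,T]$. Define
\[
G_x=\big\{\log\Lambda_{x,u}\le\gamma u-\gamma\eta T/2\ \text{ for all }u\in\mathcal U\big\}.
\]
A second-order expansion gives, for $\lambda=\eta/4$,
\[
\ex\Lambda_x\Lambda_{x,u}^\lambda=\Big(\int(1+r_x)(1+r_{x,u})^\lambda p\Big)^n\le\exp\big(\tfrac12\lambda(1+\lambda)\,i_{x,u}+o(T)\big).
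\]
By Markov's inequality,
\begin{equation}\label{eq:trunc}
\ex\Lambda_x\ind_{G_x^c}\le CT\exp\big(\lambda^2\gamma T-\lambda\gamma\eta T/2+o(T)\big)\to0 .
\end{equation}

We next bound the second moment of $N^{-1}\sum_x\Lambda_x\ind_{G_x}$. If $|x-y|>2e^{-\eta T}$, then $r_x$ and $r_y$ have disjoint supports and $\ex\Lambda_x\Lambda_y=1$. To every other pair assign a level $u\in\mathcal U$ with $e^{-u}\asymp|x-y|$, or $u=T$ if $x=y$. By \eqref{eq:zeta},
\[
\int\frac{(1+r_x)(1+r_y)}{1+r_{x,u}}\,p=1+\int\frac{(r_x-r_{x,u})(r_y-r_{x,u})}{1+r_{x,u}}\,p\le1+\frac Cn .
\]
Hence
\[
\ex\Lambda_x\Lambda_y\ind_{G_x}\le e^{\gamma u-\gamma\eta T/2}\,\ex\big(\Lambda_x\Lambda_y/\Lambda_{x,u}\big)\le Ce^{\gamma u-\gamma\eta T/2}.
\]
By \eqref{eq:frostman}, the proportion of pairs assigned to level $u$ is at most $Ce^{-\gamma u}$. The second moment is therefore at most $1+CTe^{-\gamma\eta T/2}$. Together with \eqref{eq:trunc}, this shows that $N^{-1}\sum_x\Lambda_x\to1$ in $\mathbb L_1$, uniformly in $\sigma$. This is \eqref{eq:TV}.

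\emph{Step 4: the lower bound.} Fix an integer $m$. Draw $\sigma$ uniformly from $\{-1,1\}^{\mathcal X}$, and draw $x_1,\dots,x_m$ independently and uniformly from $\mathcal X$. Let $\sigma^0$ be $\sigma$ with these coordinates set to zero. Applying \eqref{eq:TV} $m$ times gives, for any $\varrho_n$,
\[
\ex\,\pb_\sigma\big(\|\tilde T_n-V_\sigma\|_\infty<\varrho_n\big)\le\ex\,\pb_{\sigma^0}\big(\|\tilde T_n-V_\sigma\|_\infty<\varrho_n\big)+o(1).
\]
With probability tending to one, the $x_j$ are at least $e^{-\eta T}$ apart. Given these points and $\sigma^0$, the $2^m$ choices of the removed signs are equally likely, and they do not affect $\pb_{\sigma^0}$. By \eqref{eq:Azeta}, the corresponding functions $V_\sigma$ are at mutual distance at least $2\varrho_n$ if
\[
\varrho_n=\beta n^{-1/2}\big((1-\eta)T-Cm\big).
\]
At most one of them is then closer than $\varrho_n$ to $\tilde T_n$. The right side above is thus at most $2^{-m}+o(1)$. Finally,
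\[
\frac{\sqrt n}{\log n}\,\frac{\varrho_n}{V_*(0)}\to(1-\eta)^{5/2}\kappa_\gamma(F).
\]
Since $m$ and $\eta$ are arbitrary, \eqref{eq:lower} follows.
\end{proof}

\subsection*{Proofs of Section \ref{sec:bands}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bands}}]
Extend $w$ by zero to the negative axis, and write $k_n=b_n^{-1}k_0(\cdot/b_n)$. Integration by parts and Theorem \ref{thm:limit}a give $\|\tilde w_n-k_n*w\|_\infty=O_p(n^{-3/10}\log n)$. The operator $\Ab$ commutes with convolution. The function $\Ab w$ is H\"older of order $1/2$ on $\mathbb R$ and equals $\pi g$ on $[0,\infty)$. Hence $\|\Ab\tilde w_n-\pi g\|_\infty=O_p(n^{-1/10})$ and, after normalization,
\begin{equation}\label{eq:gtilde}
\|\tilde g_n-g\|_\infty=O_p(n^{-1/10}).
\end{equation}

After enlarging $M$ and $L$, every subsequence thus has a further subsequence along which $\tilde F_n$ approaches $F$ almost surely. By Theorem \ref{thm:limit}b, the bootstrap statistic minus $a_n$ has, in probability, the same limit law as $\max(S_n^+,S_n^-)-a_n$. The distribution function of this law is continuous and strictly increasing, so $q_n-a_n$ converges in probability to its $(1-\alpha)$-quantile. By \eqref{eq:gtilde}, replacing $g$ by $\tilde g_n$ changes $S_n^\pm$ by $o_p(1)$. This proves the claims about \eqref{eq:bandV} and $q_n$.

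For \eqref{eq:bandF}, let $N_n=\sqrt n(\check V_n-V(0))$ and $s_n^2=\frac12g(0)\log n$, and note that $g(0)>0$. By Proposition \ref{prop:approx}a, $N_n=\mathbb Z[0,n^{-1/2}]+O_p(1)$. The Gaussian term has variance $s_n^2+O(1)$, so $N_n/s_n\rightsquigarrow N(0,1)$. As in \eqref{eq:FV},
\[
\sqrt n\,\check V_n(\check F_n-F)=(1-F)N_n-\sqrt n\,(\hat V_n-V).
\]
On this scale the half-width of the band is $a_n\sqrt g+z_{\alpha/2}(1-F)s_n+o_p(s_n)$, uniformly on $I$. Moreover, $1-F$ is bounded away from zero on $I$, and $S_n^\pm=a_n+o_p(s_n)$.

Fix $\eta>0$. Outside an event of vanishing probability, the band covers $F$ if $|N_n|\le(z_{\alpha/2}-\eta)s_n$. It fails to cover if $\pm N_n\ge(z_{\alpha/2}+\eta)s_n$, as one sees at a point where $S_n^\mp$ is nearly attained. Let $\eta\downarrow0$.
\end{proof}

\section{Extreme value theory}\label{app:B}

This appendix proves Proposition \ref{prop:ext}. Fix $\delta$ and a compact interval $J_0$ whose interior contains the intervals under consideration. Constants may depend on both. Write $\epsilon=e^{-t}$, $\nu=\mt/t$ and $x_i=i\epsilon$, where $i$ ranges over the integers with $x_i\in J_0$. We call $[x_i,x_{i+1}]$ the $i$th \emph{cell}. We use the elementary relations
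\begin{equation}\label{eq:nu}
\frac{\nu^2}2=1-\frac{3\log t}{2t}+\frac{9\log^2t}{16t^2},\qquad\frac st\log t\le1+\log s\quad(1\le s\le t).
\end{equation}

We also use a theorem of Acosta \cite[Theorem 1.1]{Acosta}. Let $Y_t$ be centered Gaussian fields on a nondegenerate compact interval $J$. Suppose that $|\mathrm{Cov}(Y_t(x),Y_t(y))+\log(|x-y|\vee e^{-t})|\le C_0$, and that $\ex(Y_t(x)-Y_t(y))^2\le C_0e^t|x-y|$ for $|x-y|\le e^{-t}$. Then
\begin{equation}\label{eq:acosta}
\pb\Big(\big|\sup_JY_t-\mt\big|\ge\lambda\Big)\le Ce^{-\lambda/C},\qquad\lambda\ge0,\ t\ge1 .
\end{equation}
The theorem is stated there for large $t$; bounded $t$ is covered by Borell's inequality. It applies in particular to $\pm X_t$.

\subsection*{Three lemmas}

The first lemma shows that the field has bounded local fluctuations near its highest points. Let $R_i$ be the supremum of
\[
|X_t(y)-X_t(x_i)|,\qquad\frac{|X[y-h\epsilon,y]-X_t(x_i)|}{\sqrt{1+h}},\qquad\frac{|X[y,y+h\epsilon]-X_t(x_i)|}{\sqrt{1+h}}
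\]
over $y$ in cell $i$ and $h\ge\delta$. For $1\le b\le e^\ell$ and $\ell\le t$, let
\[
R_i'=\sup\big\{|X_s(y)-X_s(x_i)|:\ s\le t-\ell,\ |y-x_i|\le b\epsilon\big\}.
\]

\begin{lemma}\label{lem:local}
For a constant $C$ that does not depend on $t$, $b$ or $\ell$,
\[
\ex\Big(\max_i\big\{|X_t(x_i)|+3R_i+b^{-1}e^\ell R_i'\big\}-\mt\Big)_+\le C .
\]
\end{lemma}

\begin{proof}
By symmetry we may drop the absolute value. Write $3R_i+b^{-1}e^\ell R'_i=\sup_\vartheta\xi_{i,\vartheta}$, where $\xi$ is a centered Gaussian process, linear in the field. We claim that $\ex\sup_\vartheta\xi_{i,\vartheta}$, $\mathrm{Var}\,\xi_{i,\vartheta}$ and $|\mathrm{Cov}(\xi_{i,\vartheta},X_t(x_j))|$ are uniformly bounded.

Consider first $R_i$. The covariance of $X_t$ is $\log_+(1/(|x-y|\vee\epsilon))+O(1)$. Each numerator in the definition of $R_i$ therefore has variance, and covariance with $X_t(x_j)$, of size $O(\log(2+h))$. Here the average of $X-X_t$ contributes a bounded variance, since $h\ge\delta$. By the remark after \eqref{eq:incr}, the expected supremum of the numerators over $2^m\le h\le2^{m+1}$ is $O(\sqrt{1+|m|})$. After division by $\sqrt{1+h}$ these bounds are summable in $m$.

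For $R_i'$, and for the oscillation of $X_t$ in a cell, use $\ex X_s'(y)^2\le Ce^{2s}$. With L\'evy's inequality in $s$ this gives $\ex R'_i\le Cbe^{-\ell}$. Also, by \eqref{eq:X},
\[
|\mathrm{Cov}(X_s(y)-X_s(x_i),X_t(x_j))|\le Ce^s|y-x_i| .
\]
This proves the claim.

Let $\xi'_i$ be independent copies of the processes $\xi_i$, and let $N_i,N_i'$ be standard normal variables, all independent of one another and of $X$. Compare $X_t(x_i)+\xi_{i,\vartheta}$ with $X_t(x_i)+CN_i+\xi'_{i,\vartheta}$. Increments with the same $i$ have equal variances. By the claim, the second process has the larger increments for different $i$, if $C$ is large. The Sudakov--Fernique and Borell inequalities now give
\[
\ex\max_i\Big\{X_t(x_i)+\sup_\vartheta\xi_{i,\vartheta}\Big\}\le C+\ex\max_i\big\{X_t(x_i)+CN_i+C(N_i')_+\big\}.
\]
The last maximum is the larger of two maxima of the form $\max_i\{X_t(x_i)+C'N_i''\}$, with independent standard normal $N_i''$. These variables can be realized as $(\bar X_{t+1}-\bar X_t)(x_i)$ for an independent copy $\bar X$ of the field. Thus \eqref{eq:acosta} applies, and the right side is at most $\mt+C$.

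The maximum on the left dominates the supremum of $X_t$ over the cells. By \eqref{eq:acosta}, its shortfall below $\mt$ has bounded expectation. The lemma follows.
\end{proof}

The second lemma is a ballot estimate of a well-known type. Its short proof uses an association argument from \cite{DSW}.

\begin{lemma}\label{lem:ballot}
Let $A>0$ and $T\ge1$. Let $\beta$ be a continuous function on $[0,T]$ with
\[
\beta(s)\le\min\big\{\beta(0)+A\log(1+s),\ \beta(T)+A\log(1+T-s)\big\}.
\]
Let $\mathbb B$ be a standard Brownian motion started at $x\ge-\beta(0)$. On the event that $\mathbb B_s\ge-\beta(s)$ for all $s\le T$, the density of $\mathbb B_T$ at $y\ge-\beta(T)$ is at most
\[
C_A\,(1+x+\beta(0))\,(1+y+\beta(T))\,T^{-3/2}.
\]
\end{lemma}

\begin{proof}
First start $\mathbb B$ at $x\ge1$, and let $\tau$ be its hitting time of the curve $-A\log(1+s)$. By optional stopping, for any $T>0$,
\[
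\ex\big[\mathbb B_T+A\log(1+T);\ \tau>T\big]=x+A\int_0^T\frac{\pb(\tau>s)}{1+s}\,ds .
\]
The left side is at least $\ex[(\mathbb B_T-x)_+;\tau>T]$. By Harris' inequality, this is at least $\sqrt{T/2\pi}\,\pb(\tau>T)$. Since $s^{-1/2}(1+s)^{-1}$ is integrable, Gronwall's lemma gives $\pb(\tau>T)\le C_Ax/\sqrt T$.

Now split $[0,T]$ into thirds. Apply this bound to the first third and, after time reversal, to the last third. Bound the transition density over the middle third by $CT^{-1/2}$.
\end{proof}

Let $\rho(s)=A\log(1+s\wedge(t-s))$, where the constant $A$ is chosen below. Let $Q\ge1$, let $r,\ell'\ge2$ be integers, and let $t\ge r+\ell'$. For a Brownian motion $D$ with drift $\nu$ and a fixed starting point in $[-Q,Q]$, define the events
\[
E^0(D)=\big\{D_s\ge-Q-\rho(s)\text{ for }s\le t,\ D_t\le Q\big\},\qquad
E(D)=E^0(D)\cap\big\{D_s>0\text{ for }r\le s\le t-\ell'\big\}.
\]

\begin{lemma}\label{lem:moments}
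With constants $C_Q$ that depend only on $Q$ and $A$:
\begin{enumerate}[label=\alph*.]
\item $\pb(E^0(D))\le C_Qe^{-t}$.
\item $\pb\big(E^0(D),\ \min_{[r,t-\ell']}D\le1\big)\le C_Qe^{-t}\,(r^{-1/4}+\ell'^{-1/4})$.
\item Let $D$ and $D'$ be two such processes. Suppose that their increments after a time $j\in[r,t-\ell']$ are independent of each other and of the joint past. Then
\[
\pb\big(E(D)\cap E(D')\big)\le C_Q\,e^{j-2t}\,(j\wedge(t-j))^{-5/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Q+\rho$ satisfies the hypothesis of Lemma \ref{lem:ballot} on every subinterval of $[0,t]$. Over a time $T$, the drift multiplies the density from $x$ to $y$ by $e^{\nu(y-x)-\nu^2T/2}$. On $E^0(D)$ the factor for $[0,t]$ is at most $C_Qe^{-t}t^{3/2}$, by \eqref{eq:nu}. Part a now follows from Lemma \ref{lem:ballot}.

For b, write $\rho_j=1+\rho(j)$. Suppose that the path goes below level $1$ during $[j,j+1]$, for an integer $j\in[r,t-\ell']$. Apply Lemma \ref{lem:ballot} on $[0,j]$ and on $[j+1,t]$. Without drift, the probability of this event together with $E^0(D)$ is at most
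\[
\frac{C_Q}{j^{3/2}(t-j)^{3/2}}\int_{-Q-\rho(j)}^\infty(|y|+\rho_j)\,\ex_y\Big[|\mathbb B_1|+\rho_j;\ \min_{[0,1]}\mathbb B\le1\Big]dy\le\frac{C_Q\,\rho_j^3}{j^{3/2}(t-j)^{3/2}}.
\]
Multiply by $C_Qe^{-t}t^{3/2}$ and sum over $j$, using
\begin{equation}\label{eq:sum}
\rho_j^3\,t^{3/2}j^{-3/2}(t-j)^{-3/2}\le C\,(j\wedge(t-j))^{-5/4}.
\end{equation}

For c, let $\varpi(y)$ be the probability, given $D_j=y>0$, that the constraints of $E^0(D)$ hold on $[j,t]$. By Lemma \ref{lem:ballot},
\[
\varpi(y)\le C_Q\,e^{-\nu y-\nu^2(t-j)/2}\,(y+\rho_j)\,(t-j)^{-3/2}.
\]
Condition on the past at time $j$, and use $2\varpi(D_j)\varpi(D_j')\le\varpi(D_j)^2+\varpi(D_j')^2$. In each term, keep only the constraints on the process that appears in it. Lemma \ref{lem:ballot} on $[0,j]$ gives
\[
\pb\big(E(D)\cap E(D')\big)\le\frac{C_Q\,e^{-\nu^2(2t-j)/2}}{j^{3/2}(t-j)^{3}}\int_0^\infty e^{-\nu y}(y+\rho_j)^3\,dy .
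\]
By \eqref{eq:nu}, $e^{-\nu^2(2t-j)/2}\le Ce^{j-2t}\,t^{3/2}(t-j)^{3/2}$. Apply \eqref{eq:sum} again.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:ext}}

We replace the exceedances of $\Phi^\pm$ by a count of block events, and show that this count is conditionally Poisson given $\mathcal F_r$. Write $S_j^\pm=\sup_{J_j}\Phi^\pm_{t,c_j}-\mt$. Fix a tolerance $\theta\in(0,1)$. The choices below serve for all configurations with $c_j\in[\theta,1/\theta]$ and $|z_j^\pm|\le1/\theta$, also when some of the pairs $(j,\pm)$ are left out.

\medskip\noindent\emph{Step 1: choice of parameters.} By \eqref{eq:nu}, $\mathfrak m_j\le\nu j+C$ for integers $1\le j\le t+1$. L\'evy's inequality and \eqref{eq:acosta} give
\[
\pb\Big(\sup_{s\le j}\sup_{J_0}|X_s|>\mathfrak m_j+\lambda\Big)\le Ce^{-\lambda/C}.
\]
Fix $A=2C$ with this constant. A union bound over $j$ and Lemma \ref{lem:local} show that we can choose $q\ge2/\theta$, independently of $t$, $b$ and $\ell$, so that with probability at least $1-\theta$,
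\begin{align}
|X_s(x)|&\le\nu s+q+\rho(s)&&\text{for all }s\le t,\ x\in J_0,\label{eq:G1}\\
|X_t(x_i)|+3R_i+b^{-1}e^\ell R_i'&\le\mt+q&&\text{for all }i.\label{eq:G2}
\end{align}
Put $Q=6q$, and let $C_Q$ exceed the constants that arise below from Lemma \ref{lem:moments}. Choose, in this order:
\begin{itemize}[noitemsep]
\item $K\ge1$ with $\theta h-3q\sqrt{1+h}>5q+1/\theta$ for all $h\ge K$;
\item an integer $\ell'\ge2$ with $C_Q\ell'^{-1/4}\le\theta$, and $d=\lceil2e^{\ell'}\rceil$;
\item an integer $b>\max(d,K+1)$ with $C_Qd/b\le\theta$;
\item $\ell>\ell'$ with $32qbe^{-\ell}\le\theta$.
\end{itemize}
With these parameters fixed, we shall let first $t\to\infty$ and then $r\to\infty$.

Group the cells into consecutive runs of $b$ cells, and delete the last $d$ cells of each run. Call what remains of a run a \emph{block} $B$, and let $x_B$ be its left endpoint. We describe the construction for a block contained in $J_j$ and for the sign $+$, and write $c=c_j$, $z=z_j^+$ and $\Phi=\Phi^+_{t,c}$. For the sign $-$, replace $X$ by $-X$ and use windows to the right.

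Within $B$ we freeze the field at $x_B$ up to time $t-\ell$. That is, for a cell $i$ of $B$ and $y\in B$, we put
\begin{align*}
\tilde X_s(x_i)&=X_{s\wedge(t-\ell)}(x_B)+(X_s-X_{s\wedge(t-\ell)})(x_i),\\
\tilde\Phi(y)&=X_{t-\ell}(x_B)+\min_{\delta\le h\le K}\big\{(X-X_{t-\ell})[y-h\epsilon,y]+ch\big\}.
\end{align*}
Both $D^i_s=z+\nu s-X_s(x_i)$ and $\tilde D_s^i=z+\nu s-\tilde X_s(x_i)$ are Brownian motions with drift $\nu$, and $|D^i_s-\tilde D^i_s|\le R_i'$. On cell $i$, the function $\tilde\Phi$ is within $2R'_i$ of the version of $\Phi$ with cutoff $K$. Define
\[
A_B^+=\bigcup_{i\text{ in }B}\Big(E(\tilde D^i)\cap\Big\{\sup_{\text{cell }i}\tilde\Phi>\mt+z\Big\}\Big).
\]
Let $\mathcal N$ be the number of events $A_B^\pm$ that occur, over all blocks contained in one of the $J_j$.

\medskip\noindent\emph{Step 2: the count describes the maxima.} We claim that
\begin{equation}\label{eq:incl}
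\{S_j^\pm\le z_j^\pm-\theta\text{ for all }j,\pm\}\subset\{\mathcal N=0\}\subset\{S_j^\pm\le z_j^\pm+\theta\text{ for all }j,\pm\}
\end{equation}
outside an event of probability at most $C\theta+C_Qr^{-1/4}+o(1)$. Assume \eqref{eq:G1} and \eqref{eq:G2}.

Suppose that $A_B^+$ occurs through cell $i$. Then $X_t(x_i)+R_i'\ge\mt-7q$. By \eqref{eq:G2}, $R_i\le3q$ and $R_i'\le16qbe^{-\ell}\le\theta/2$. By the choice of $K$, every $h\ge K$ gives a larger value in the definition of $\Phi$ than $h=1$ does. Hence $\Phi\ge\tilde\Phi-\theta$ on the cell, and $S_j^+>z-\theta$. This proves the first inclusion.

Conversely, suppose that $\Phi(y)>\mt+z+\theta$ for some $y\in J_j$ in cell $i$. Taking $h=1$ gives $X_t(x_i)+\sqrt2R_i\ge\mt-q$. By \eqref{eq:G2}, $R_i\le2q$, $R_i'\le\theta/2$ and $X_t(x_i)\ge\mt-4q$. Together with \eqref{eq:G1}, this yields
\[
D^i_s\ge-2q-\rho(s)\quad(s\le t),\qquad D^i_t\le5q .
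\]
In particular, $E^0(D^i)$ holds.

At most $Ce^td/b+O(b)$ cells meet one of the intervals without belonging to a block contained in it. Apply Lemma \ref{lem:moments}a to these cells and Lemma \ref{lem:moments}b to all cells. Outside an event of the stated probability, cell $i$ lies in a block $B\subset J_j$, and $D^i>1$ on $[r,t-\ell']$. Then $E(\tilde D^i)$ holds and $\tilde\Phi(y)\ge\Phi(y)-\theta$. So $A_B^+$ occurs, which proves the second inclusion.

\medskip\noindent\emph{Step 3: the conditional mean.} Let $\Omega_r\in\mathcal F_r$ be the event that \eqref{eq:G1} holds for $s\le r$. It has probability at least $1-\theta$. Up to time $t-\ell$, all processes $\tilde D^i$ in a block coincide with $D_s=z+\nu s-X_s(x_B)$.

Given $\mathcal F_{t-\ell}$ and $D_{t-\ell}=y>0$, the remaining requirements of $A^+_B$ have a probability $p_t(y)$ that does not depend on $B$, $z$ or $r$. They involve only the field $(X_{t-\ell+s}-X_{t-\ell})(x_B+\epsilon\,\cdot)$, $s\ge0$, whose law does not depend on $t$.

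For a fixed realization of this field and $t\ge2\ell$, the admissible $y$ form a finite union of intervals. Their endpoints depend on $t$ only through $\nu$, and do so continuously. All admissible $y$ are bounded by $Q$ plus the maximum of at most $b$ normal variables of variance $\ell$. Since $\nu\to\sqrt2$, it follows that $p_t$ converges almost everywhere to a function $p$, under a Gaussian envelope.

Write $x=D_r$ and $T=t-\ell-r$. On $\Omega_r$, the reflection principle gives
\[
\pb(A_B^+\mid\mathcal F_r)=\int_0^\infty e^{\nu(y-x)-\nu^2T/2}\,\frac{e^{-(y-x)^2/(2T)}\big(1-e^{-2x_+y/T}\big)}{\sqrt{2\pi T}}\,p_t(y)\,dy .
\]
By \eqref{eq:nu}, $e^{-\nu^2T/2}T^{-3/2}\sim e^{\ell+r-t}$. Hence, uniformly for bounded $x$, the right side equals
\[
b\epsilon\,\Big(\Gamma^+_\theta(c)\,x_+e^{r-\sqrt2x}+o(1)\Big),\qquad
\Gamma^+_\theta(c):=\sqrt{\frac2\pi}\,\frac{e^\ell}b\int_0^\infty ye^{\sqrt2y}p(y)\,dy .
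\]
The points $x_B$ have spacing $b\epsilon$. As $t\to\infty$, the sum of these expressions over the blocks in $J_j$ therefore converges to
\begin{equation}\label{eq:mean}
\Gamma_\theta^+(c)\,e^{-\sqrt2z}\int_{J_j}\big(z+\sqrt2r-X_r(u)\big)_+e^{\sqrt2X_r(u)-r}\,du .
\end{equation}

By \eqref{eq:acosta}, $\inf_{J_0}(\sqrt2r-X_r)\to\infty$ in probability as $r\to\infty$. By \eqref{eq:D}, expression \eqref{eq:mean} then converges in probability to $\Gamma_\theta^+(c)e^{-\sqrt2z}\mathcal D^+(J_j)$. Moreover, the largest contribution of a subinterval of length $5e^{-r}$ to \eqref{eq:mean} tends to zero in probability, because $x_+e^{-\sqrt2x}\to0$ as $x\to\infty$.

\medskip\noindent\emph{Step 4: Poisson approximation.} Call two of the events $A_B^\pm$ neighbors if the left endpoints of their blocks are within $2e^{-r}$. Given $\mathcal F_r$, and for large $t$, each event is independent of the family of its non-neighbors. In this situation \cite[Theorem 1]{AGG} states that
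\[
\big|\pb(\mathcal N=0\mid\mathcal F_r)-e^{-\ex(\mathcal N\mid\mathcal F_r)}\big|\le\beta_1+\beta_2 .
\]
Here $\beta_1$ is the sum, over ordered pairs of neighbors, of the product of their conditional probabilities. The term $\beta_2$ is the sum, over ordered pairs of distinct neighbors, of the conditional probability that both occur. By the last remark of Step 3, $\beta_1\ind_{\Omega_r}\to0$ in probability as $t\to\infty$ and then $r\to\infty$.

To bound $\ex\beta_2$, consider first neighboring events in distinct blocks $B$ and $B'$, with arbitrary signs. For cells $i$ of $B$ and $i'$ of $B'$,
\[
d\epsilon\le|x_i-x_{i'}|\le2|x_B-x_{B'}|\le4e^{-r}.
\]
The increments of $\tilde D^i$ and $\tilde D^{i'}$ are therefore independent after the time
\[
j=r\vee\log(2/|x_i-x_{i'}|)\in[r,t-\ell'] .
\]
At most $Ce^{2t-j_0}$ pairs $(i,i')$ have $j\in[j_0,j_0+1)$. By Lemma \ref{lem:moments}c, all these pairs together contribute at most $C_Q(r^{-1/4}+\ell'^{-1/4})$.

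If both signs occur in one block, then $\tilde X_t(x_i)-\tilde X_t(x_{i'})\ge2\mt-14q$ for two of its cells. This difference has variance at most $4\ell$, so the total contribution of such pairs is $o(1)$.

Now let $\mathcal E\in\mathcal F_{r_0}$ for some $r_0$, and put
\[
\Psi_\theta(z)=\ex\,\ind_{\mathcal E}\exp\Big(-\sum_{j,\pm}\Gamma_\theta^\pm(c_j)e^{-\sqrt2z_j^\pm}\mathcal D^\pm(J_j)\Big).
\]
Let $t\to\infty$ and then $r\to\infty$ in the estimates above. By \eqref{eq:incl},
\begin{equation}\label{eq:final}
\begin{aligned}
\limsup_{t\to\infty}\pb\big(\mathcal E,\ S_j^\pm\le z_j^\pm-\theta\text{ for all }j,\pm\big)&\le\Psi_\theta(z)+C\theta,\\
\liminf_{t\to\infty}\pb\big(\mathcal E,\ S_j^\pm\le z_j^\pm+\theta\text{ for all }j,\pm\big)&\ge\Psi_\theta(z)-C\theta .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 5: the constant.} Consider one interval $J$ and $S=\sup_J\Phi^+_{t,c}-\mt$. We first check that $S=O_p(1)$. The upper bound follows from Lemma \ref{lem:local}, since $\Phi^+_{t,c}\le X_t(x_i)+\sqrt2R_i+c$ on cell $i$.

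For the lower bound, take the cell that contains a maximizer of $X_t$ over $J$. By \eqref{eq:acosta} it satisfies $X_t(x_i)+R_i\ge\mt-O_p(1)$, so Lemma \ref{lem:local} gives $R_i=O_p(1)$. On this cell,
\[
\Phi^+_{t,c}\ge X_t(x_i)+\inf_{h>0}\big\{ch-R_i\sqrt{1+h}\big\}\ge\mt-O_p(1).
\]

Let $\Gamma\in[0,\infty]$ be any limit point of $\Gamma_\theta^+(c)$ as $\theta\downarrow0$. The variable $S$ does not depend on $\theta$. Applying \eqref{eq:final} at the levels $z\pm\theta$ therefore shows that, for every $z$,
\begin{equation}\label{eq:one}
\lim_{t\to\infty}\pb(S\le z)=\ex\exp\big(-\Gamma e^{-\sqrt2z}\mathcal D^+(J)\big).
\end{equation}
Since $0<\mathcal D^+(J)<\infty$ almost surely, this identity determines $\Gamma$, and tightness forces $0<\Gamma<\infty$. Hence $\Gamma_\theta^+(c)$ converges to a limit $\Gamma(c,\delta)$. By construction this limit does not depend on the cutoff $\bar h_t$, and by \eqref{eq:one} it does not depend on $J_0$. The limit for the sign $-$ is the same, because $-X(-\cdot)$ has the same law as $X$.

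Letting $\theta\downarrow0$ in \eqref{eq:final} now proves the joint convergence for $\mathcal E\in\bigcup_r\mathcal F_r$. It extends to $\mathcal E\in\mathcal F_\infty$ by approximation.

Finally, $\Phi^+_{t,c}$ is nondecreasing in $\delta$, and hence so is $\Gamma$. The substitution $h\mapsto ch$ turns the functional with parameters $(t,c,\delta)$ into the one with parameters $(t+\log c,1,c\delta)$. Since $\mathfrak m_{t+\log c}=\mt+\sqrt2\log c+o(1)$, identity \eqref{eq:one} gives $\Gamma(c,\delta)=c^2\,\Gamma(1,c\delta)$. \qed

\end{document}
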